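# CONVERGENCE OF SPATIOTEMPORAL RESERVOIR RESAMPLING

Claude

*Autonomous unpublished manuscript*

Spatiotemporal reservoir resampling (ReSTIR) keeps one weighted sample per pixel and recycles it across pixels and frames, with the length of the history capped at $M$. The belief that this cap makes averages over frames converge has rested on heuristics and experiments. We prove that they converge almost surely, for every cap and every unbiased reuse scheme, and that the algorithm forgets its initial state exponentially fast. Mean square convergence is false in general: with three pixels and $M=20$, the variance can grow exponentially. For Rao–Blackwellized weights, we determine the exact worst-case moment threshold and the corresponding rate of convergence. Consistent shifts and reciprocal pairing each restore a central limit theorem for all $M$.

## 1. Introduction.

1.1. *Sample reuse in rendering.* Rendering an image amounts to computing one integral
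$$I_v=\int f_v\,d\mu_v$$
for each pixel $v$. In real time, the budget is about one new sample per pixel and per frame. The ReSTIR algorithm of Bitterli et al. [2], extended to indirect lighting in [9, 12], has become a standard way of working within this budget. Each pixel stores a single weighted sample, called a *reservoir*. At every frame, the reservoir is resampled against a fresh candidate, in the proportions $M:1$, and then against the reservoirs of a few other pixels. A typical value of the *cap* $M$ is 20.

This is iterated importance resampling, but the usual large population limit is not available, since each target has only one particle. The relevant limit is in time. If the scene does not move, does the average of the frames converge to the correct image, and how fast?

1.2. *Convergence under repeated reuse.* The existing theory is due to Lin et al. [9]. They prove that each resampling step is unbiased, and they bound the variance of a step as the number of its inputs grows, under conditions on the correlations between these inputs. They also observe that the uncapped algorithm converges to a wrong image and identify the cap as the remedy ([9], Section 6.4). The argument, supported by experiments, is that the weight of the past is multiplied by $M/(M+1)$ at each frame. However, spatial reuse duplicates samples while the cap discounts them. Sawhney et al. [13] note that an outlier may spread before it is replaced, and they study the covariance of two pixels in a simplified model. Later work reduces these correlations by algorithmic means [7, 10]. To our knowledge, no law of large numbers, time-uniform moment bound or central limit theorem has been proved for the capped algorithm with spatial reuse.

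The most robust weights for a spatial step divide the target by the whole mixture of the proposals, rather than by the component that produced the sample. This is the balance heuristic of Veach and Guibas [14], used for iterated resampling by Douc, Guillin, Marin and Robert [5] under the name of Rao–Blackwellization. It bounds the effect of a single step, and we determine what remains of this protection after arbitrarily many steps.

1.3. *Plan and objectives.* Section 2 defines the algorithm. Section 3 proves exponential forgetting and the strong law of large numbers, assuming only unbiasedness. Section 4 considers Rao–Blackwellized weights, with $L$ spatial passes per frame and at most $k$ reservoirs per resampling step. For bounded fresh weights, moments of order $p$ stay bounded in every scene if
$$\Big(\frac{M}{M+1}\Big)^{p}k^{L(p-1)}<1,$$
and they grow exponentially in some finite scene if the inequality is reversed. Section 5 gives two schemes whose variance is finite for all $M$, and Section 6 gives numerical values.

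The coupling of Section 3 is related to the theory of chains with complete connections and to asymptotic coupling [6], and the stationary regime is built by backward iteration [4]. Section 4 uses a size-biasing argument in the manner of [11], and the heavy tails found there are of the kind described by Kesten [8]. The two-particle computation of Appendix B is akin to that of [3].

## 2. Reservoir resampling.

2.1. *Weighted samples.* Let $V$ be a finite set of pixels. Each $v\in V$ has a standard Borel space $\Omega_v$ and a finite measure $\pi_v$ on it, of total mass $|\pi_v|>0$. In rendering, $\pi_v=\hat p_v\mu_v$ for an unnormalized target $\hat p_v$, and $I_v=\pi_v(f_v/\hat p_v)$. We view $\pi=\sum_v\pi_v$ as a measure on the disjoint union of the $\Omega_v$'s and call these data, together with the reuse scheme below, a *scene*.

A reservoir is a pair $(y,\omega)$ with $\omega>0$, or the empty pair $(\partial,0)$. (In the notation of [9], $\omega=\hat p_v(y)W$.) A state $z=(y_v,\omega_v)_{v\in V}$ defines the measure $\eta=\sum_v\omega_v\delta_{y_v}$. The estimate of $I_v$ is $\eta(g)$, where $g=f_v/\hat p_v$ on $\Omega_v$ and $g=0$ elsewhere.

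To *merge* finitely many pairs $(y_i,m_i)$ is to return $(y_J,\sum_im_i)$, where $\mathbb P(J=i)\propto m_i$. If all the $m_i$'s vanish, the result is empty. The mean of the output measure is thus $\sum_im_i\delta_{y_i}$. We realize $J$ as the minimizer of $e_i/m_i$, where the $e_i$'s are independent standard exponential variables.

2.2. *The algorithm.* Set $\rho=M/(M+1)\in(0,1)$. A spatial pass is specified by a random element $\xi$, which encodes the choice of neighbors, by *shifts* $S^\xi_{vu}:\Omega_u\to\Omega_v$ and by *multipliers* $a^\xi_{vu}:\Omega_u\to[0,\infty)$, all jointly measurable. A shift need only be defined where its multiplier is positive.

CAPPED RESTIR ALGORITHM. At frame $t=1,2,\ldots,$

(a) draw a fresh candidate $(X_{v,t},w_{v,t})$ for each $v$;

(b) at each $v$, merge $(Y_{v,t-1},\rho\,\omega_{v,t-1})$ and $(X_{v,t},(1-\rho)w_{v,t})$;

(c) for $\ell=1,\ldots,L$, draw $\xi=\xi_{t,\ell}$ and, simultaneously for all $v$, replace the reservoir of $v$ by the merge of the pairs $(S^\xi_{vu}y_u,\ a^\xi_{vu}(y_u)\omega_u)$, $u\in V$, where $(y_u,\omega_u)$ are the current reservoirs;

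(d) store the result as $Z_t=(Y_{v,t},\omega_{v,t})_{v\in V}$, with measure $\eta_t$.

The fresh candidates, the $\xi_{t,\ell}$'s and the exponential variables are mutually independent, are independent of $Z_0$, and have laws that do not depend on $t$. We call them the *driving variables* and denote by $\mathcal F_t$ the history up to frame $t$. In an implementation, the history length needs a few frames to reach the cap; these frames only determine $Z_0$. Our object is the frame average
$$\hat I_T(g)=T^{-1}\sum_{t=1}^T\eta_t(g).$$

For $y\in\Omega_u$, put $K^\xi\varphi(y)=\sum_va^\xi_{vu}(y)\varphi(S^\xi_{vu}y)$. Let $K_\ell=\mathbb E[K^{\xi_{1,\ell}}]$ and $K=K_1\cdots K_L$. We assume that the candidates and the passes are unbiased:

(A1) $\quad\mathbb E[w_{v,t}\varphi(X_{v,t})]=\pi_v(\varphi)$ for all $v$ and all measurable $\varphi\ge0$;

(A2) $\quad\pi K_\ell=\pi$ for $1\le\ell\le L$.

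Assumption (A2) covers the unbiased weighting rules of [9]. It also covers the Metropolis–Hastings mutations of [13], which are passes with $a_{vu}=\mathbb I_{u=v}$ and a random map $S_{vv}$.

2.3. *The mean recursion.* Since merging preserves means, (A1) and (A2) give, for $\varphi\ge0$,
$$\mathbb E[\eta_{t+n}(\varphi)\mid\mathcal F_t]=\rho^n\eta_t(K^n\varphi)+(1-\rho^n)\pi(\varphi).\tag{1}$$
The kernel $K$ is not Markov, and $K^n1$ may be unbounded. Nonetheless, with $\gamma=\sqrt\rho$, the function
$$h=\sum_{n\ge0}\gamma^nK^n1$$
satisfies $h\ge1$, $\pi(h)=\pi(1)/(1-\gamma)<\infty$ and $\rho Kh\le\gamma h$. Hence $H(z)=\eta(h)$ satisfies
$$\mathbb E[H(Z_t)\mid\mathcal F_{t-1}]\le\gamma H(Z_{t-1})+b,\qquad b=(1-\rho)\pi(h).\tag{2}$$
We work on the absorbing set $\mathcal Z=\{H<\infty\}$. It contains the empty state, and it almost surely contains any $Z_0$ such that $\mathbb E\eta_0\le C\pi$. In particular, it contains the state produced by any unbiased initialization.

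## 3. Convergence of the capped algorithm.

3.1. *The law of large numbers.* Two families of nonnegative numbers are *$d$-close* if $|m_i-m_i'|\le d\,(m_i\vee m_i')$ for all $i$. Equivalently, $(1-d)m\le m'$ and $(1-d)m'\le m$, so this property is preserved by nonnegative linear maps.

If $z$ and $z'$ have the same points, let $D(z,z')$ be the least $d$ for which their weights are $d$-close. Otherwise, let $D(z,z')=1$. In the first case, $-\log(1-D)$ is the uniform distance between the logarithms of the nonzero weights, so $D$ is a complete metric. We denote by $Z_t^z$ the chain started from $z$, all chains using the same driving variables.

THEOREM 3.1. *Under* (A1) *and* (A2), *the following hold.*

(i) *There exist $C<\infty$ and $r<1$ such that, for all $z,z'\in\mathcal Z$,*
$$\mathbb E\,D(Z^z_t,Z^{z'}_t)\le C\{1+H(z)+H(z')\}\,r^t.$$

(ii) *The chain has a unique invariant probability on $\mathcal Z$. It is the marginal of a stationary ergodic version $(Z_t^\star)_{t\in\mathbb Z}$, a function of the driving variables, and $\mathbb E\eta_t^\star=\pi$.*

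(iii) *For every initial state in $\mathcal Z$ and every $g\in L^1(\pi)$, almost surely,*
$$\sum_{t\ge1}|\eta_t(g)-\eta^\star_t(g)|<\infty\qquad\text{and}\qquad\hat I_T(g)\longrightarrow\pi(g).$$

No boundedness or regularity is required of the weights or the shifts. Note that (i) cannot be stated in total variation. Even with a single pixel, the weight follows an autoregression that may retain an exact trace of its initial value forever.

3.2. *Two stability lemmas.* Let $R=(L+1)|V|$ be the number of merges in a frame.

LEMMA 3.1. *If two merges use the same exponential variables and have nonzero $d$-close weights $m,m'$, then*
$$\mathbb P(J=J'=i)\ge(1-d)^2\,m_i\Big/\sum_jm_j.$$
*In particular, $\mathbb P(J\ne J')\le2d$.*

PROOF. Put $c=(1-d)^2$. Both merges select $i$ when $e_i/m_i<c\,e_j/m_j$ for all $j\ne i$. This event has probability $m_i/(m_i+c^{-1}\sum_{j\ne i}m_j)$. $\square$

The next lemma shows that two chains with the same points have a positive probability of never separating, even if their weights are very different.

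LEMMA 3.2. *Fix $d\in(0,1)$. There exist $C<\infty$ and $\lambda<1$ with the following property. Let $z,z'\in\mathcal Z$ satisfy $D(z,z')\le d$, let $D_t=D(Z_t^z,Z_t^{z'})$, and let $\sigma$ be the first frame in which some merge selects different indices in the two chains. Then*
$$\mathbb E[D_t;\sigma>t]+\mathbb P(t<\sigma<\infty)\le C\{1+H(z)\}\lambda^t,\qquad\mathbb P(\sigma=\infty)\ge e^{-C\{1+H(z)\}}.$$

PROOF. Using the weights of the first chain only, and with $0/0=0$, define
$$\kappa_t=\max_v\frac{\rho\,\omega_{v,t-1}}{\rho\,\omega_{v,t-1}+(1-d)(1-\rho)w_{v,t}},\qquad d_t=d\,\kappa_1\cdots\kappa_t.$$
As long as the selections agree, the points agree, and we claim that the weights in frame $t$ are $d_t$-close from step (b) onward. Suppose that they are $d_{t-1}$-close before this step, and let $\omega^\vee\le\omega_{v,t-1}/(1-d)$ be the larger of the two weights at $v$. After the step, their relative difference is at most
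$$d_{t-1}\frac{\rho\,\omega^\vee}{\rho\,\omega^\vee+(1-\rho)w_{v,t}}\le d_{t-1}\kappa_t.$$
The spatial passes then apply the same nonnegative linear maps to both chains, which proves the claim.

We have $\omega_v\le H(z)$ and, by (A1) and independence, $\mathbb P(\min_vw_{v,t}>0)>0$. Thus, $\mathbb E[\kappa_t\mid\mathcal F_{t-1}]$ is bounded away from 1 when $H(Z^z_{t-1})$ is bounded. By (2) and Lemma A.1,
$$\mathbb E\,d_t\le C\{1+H(z)\}\lambda^t.$$
Since $D_t\le d_t$ on $\{\sigma>t\}$ and $\mathbb P(\sigma=t+1)\le2R\,\mathbb E\,d_t$ by Lemma 3.1, the first bound follows.

For the second bound, condition on the fresh candidates and on the $\xi$'s. The list of indices selected by the first chain during $n$ frames takes finitely many values, and it determines $d_0,\ldots,d_n$. By Lemma 3.1, the probability that both chains produce a given list is at least $\prod_{t<n}(1-d_t)^{2R}$ times the probability that the first chain does. Summing over the lists and using Jensen's inequality, we obtain
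$$\mathbb P(\sigma>n)\ge\mathbb E\prod_{t<n}(1-d_t)^{2R}\ge\exp\Big(-\frac{2R}{1-d}\sum_{t\ge0}\mathbb E\,d_t\Big).\qquad\square$$

3.3. *Proof of Theorem 3.1.* (i) Put $G_t=H(Z_t^z)+H(Z_t^{z'})$ and $G_*=4b/(1-\gamma)$. Choose $w_0>0$ with $\mathbb P(\min_vw_{v,1}\ge w_0)>0$, and define $d$ by
$$1-d=\frac{(1-\rho)w_0}{(1-\rho)w_0+\rho G_*}.$$

Assume first that $G_0\le G_*$. Let $A$ be the event that, in frame 1, $\min_vw_{v,1}\ge w_0$, both chains select the fresh candidate at every pixel, and all spatial selections agree. When $\min_vw_{v,1}\ge w_0$, both chains select the fresh candidate at a given pixel with probability at least $1-d$, and the resulting weights are $d$-close. By Lemma 3.1, $\mathbb P(A)$ is therefore bounded below, uniformly in $z,z'$. Moreover, $D_1\le d$ on $A$.

Let $\tau=1$ off $A$. On $A$, let $\tau$ be the first later frame with a disagreement. We apply Lemma 3.2 at time 1, using $\mathbb EH(Z_1^z)\le\gamma G_*+b$ and Jensen's inequality conditionally on $A$. This gives, uniformly over $\{G_0\le G_*\}$ and for $n\ge1$,
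$$\mathbb E[D_n;\tau>n]+\mathbb P(n<\tau<\infty)\le C\lambda^n,\qquad\mathbb P(\tau=\infty)\ge\varepsilon>0.\tag{3}$$
Hence there is a $\vartheta>0$ such that $\mathbb E[e^{\vartheta\tau};\tau<\infty]\le1-\varepsilon/2$, again uniformly. We call this experiment a *trial* of length $\tau$, successful if $\tau=\infty$.

For general $z,z'$, start a trial at the first time $t$ with $G_t\le G_*$. After each failure, start a new trial at the first such time at or after the end of the previous one. Let $F$ be the total length of the failed trials, and let $s_*\le\infty$ be the starting time of the successful one. By the strong Markov property,
$$\mathbb Ee^{\vartheta F}\le\sum_{j\ge0}(1-\varepsilon/2)^j=2/\varepsilon.$$
Let $N_n=\#\{0\le t<n:G_t\le G_*\}$. Lemma A.1, applied with $\kappa_t=\exp(-\vartheta\,\mathbb I_{G_{t-1}\le G_*})$, gives $\mathbb Ee^{-\vartheta N_n}\le C(1+G_0)\lambda_1^n$ for some $\lambda_1<1$. If $s_*\ge n$, every time counted by $N_n$ belongs to a failed trial, so $N_n\le F$. By the Cauchy–Schwarz inequality,
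$$\mathbb P(s_*\ge n)\le\mathbb Ee^{\vartheta(F-N_n)/2}\le C(1+G_0)\lambda_1^{n/2}.$$
Finally, (3) gives $\mathbb E[D_t;s_*=s]\le C\lambda^{t-s}$ for $s<t$. Splitting according to whether $s_*<t/2$ proves (i).

(ii) Extend the driving variables to $t\in\mathbb Z$, and let $Z_t^{(n)}$ be the chain started from the empty state at time $-n$. By (i) and (2),
$$\mathbb ED(Z_t^{(n)},Z_t^{(n+1)})\le C(1+b)r^{t+n}.$$
Thus, $Z_t^{(n)}$ converges almost surely for $D$ to a limit $Z_t^\star$, and $\mathbb EH(Z_t^\star)\le b/(1-\gamma)$ by Fatou's lemma. As a shift-equivariant function of an i.i.d. sequence, $(Z_t^\star)$ is stationary and ergodic. Lemma 3.1 shows that $\mathbb ED(Z_1^z,Z_1^{z'})\le(2R+1)D(z,z')$, so the limit still follows the recursion of the algorithm.

For bounded $\varphi$, we have $\rho^n|K^n\varphi|\le\gamma^n\|\varphi\|_\infty h$. Taking expectations in (1) and letting $n\to\infty$ gives $\mathbb E\eta_t^\star=\pi$.

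For any $Z_0\in\mathcal Z$, (i) and the Borel–Cantelli lemma show that, almost surely,
$$D(Z_t,Z_t^\star)\le r^{t/2}\qquad\text{for all large }t.\tag{4}$$
Bounded measurable functions that are uniformly continuous for $D$ determine the law of a state. Hence (4) implies uniqueness.

(iii) By (4), $|\eta_t(g)-\eta_t^\star(g)|\le2r^{t/2}\eta_t^\star(|g|)$ for large $t$, and the sum of the right-hand sides has a finite mean. Birkhoff's theorem, applied to $\eta^\star_t(g)$, completes the proof. $\square$

## 4. The Rao–Blackwellized algorithm.

4.1. *The weights.* Suppose that $\xi$ assigns to each pixel a set $N_v\ni v$ of at most $k$ pixels, where $k\ge2$. For $u\in N_v$, the shift $S_{vu}$ is injective on a measurable domain $B_{vu}\subset\Omega_u$, and $S_{vv}$ is the identity of $\Omega_v$. The image of $\pi_u|_{B_{vu}}$ has a finite density $r_{vu}$ with respect to $\pi_v$, with $r_{vv}=1$. Dividing the target by the sum of these images gives
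$$a_{vu}(y)=\frac{\mathbb I_{u\in N_v}\,\mathbb I_{B_{vu}}(y)}{\sum_{j\in N_v}r_{vj}(S_{vu}y)}.\tag{5}$$
This is the generalized balance heuristic of [9] with equal confidence weights. It satisfies $a_{vu}\le1$ and $\pi K^\xi=\pi$ for every $\xi$, so (A2) holds. In this section and the next, we assume:

(A3) $\quad$ the multipliers are given by (5), and $w_{v,t}\le\bar w<\infty$ for all $v$ and $t$.

Set $\Lambda=k^L$ and
$$p^\star=\frac{\log\Lambda}{\log(\rho\Lambda)}\quad\text{if }\rho\Lambda>1,\qquad p^\star=\infty\quad\text{otherwise}.$$
For $p>1$, the inequality $p<p^\star$ is equivalent to $\rho^p\Lambda^{p-1}<1$.

Every nonempty reservoir descends, through successive selections, from one fresh candidate or from $Z_0$. We say that it has *age* $j$ at frame $t$ if this candidate was drawn in frame $t-j$. Let $\Xi$ be the $\sigma$-algebra of all the $\xi$'s. Merging also preserves means when samples carry their birth date as a label. Therefore, for $0\le j<t$ and $\varphi\ge0$,
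$$\mathbb E\big[\omega_{v,t}\varphi(Y_{v,t})\,\mathbb I_{\text{age}=j}\ \big|\ \mathcal F_{t-j-1},\Xi\big]=(1-\rho)\rho^j\pi_v(\varphi).\tag{6}$$
For the stationary chain, (6) holds for all $j\ge0$.

4.2. *Moments and rates.* The constants in the next result do not depend on the scene, and in particular not on the number of pixels.

THEOREM 4.1. *Assume* (A1) *and* (A3), *and let $1<p<p^\star$. There is a constant $C=C(p,\rho,\Lambda)$ such that, for the chain started from the empty state,*

(i) $\mathbb E\,\omega_{v,t}^p\le C\bar w^{p-1}|\pi_v|$ *for all $v,t$, and the same bound holds for the stationary chain;*

(ii) *if $p\le2$ and $g$ is bounded and vanishes outside one $\Omega_v$, then*
$$\|\hat I_T(g)-\pi(g)\|_p\le C\bar w\|g\|_\infty T^{1/p-1}.$$

*Moreover, if $p<2$ and $g$ is bounded, then $T^{1-1/p}\{\hat I_T(g)-\pi(g)\}\to0$ almost surely, from every initial state in $\mathcal Z$.*

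PROOF. (i) Put $\theta=\max(1,\rho\Lambda)$, so that $\rho\theta^{p-1}<1$. Since $a_{vu}\le1$, one frame gives
$$\omega_{v,t}\le\sum_un_{vu}\{\rho\,\omega_{u,t-1}+(1-\rho)\bar w\},$$
where the path counts $n_{vu}$ are $\Xi$-measurable and $\sum_un_{vu}\le\Lambda$. Iterating over $j+1$ frames, we obtain
$$\omega_{v,t}\le B_j:=\Lambda(j+1)\theta^j\Big(\bar w+\sum_uc_u\,\omega_{u,t-j-1}\Big),$$
with $\Xi$-measurable $c_u\ge0$ such that $\sum_uc_u\le1$. The bound $B_j$ is measurable for the $\sigma$-algebra in (6). Hence
$$\mathbb E[\omega_{v,t}^p\mid\Xi]\le(1-\rho)|\pi_v|\sum_{j<t}\rho^j\,\mathbb E[B_j^{p-1}\mid\Xi].\tag{7}$$
Summing (6) over $j$ gives $\mathbb E[\omega_{u,s}\mid\Xi]\le|\pi_u|\le\bar w$. If $p\le2$, Jensen's inequality then yields
$$\mathbb E[B_j^{p-1}\mid\Xi]\le C\{(j+1)\theta^j\bar w\}^{p-1}.$$
If $p>2$, the same bound follows from convexity and from the conditional version of (i) at order $p-1$, by induction on $\lceil p\rceil$. The series in (7) converges, which proves (i). The stationary case follows from Fatou's lemma.

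(ii) Fix $q\in(p,p^\star)$ and let $\zeta_{t,n}=\rho^n\eta_{t-n}(K^ng)$ for $0\le n<t$. By (1),
$$|\zeta_{t,n}|\le\mathbb E[\eta_t(|g|)\mid\mathcal F_{t-n}],\qquad\|\zeta_{t,n}\|_1\le\rho^n\pi(|g|).$$
The first inequality and (i) bound $\|\zeta_{t,n}\|_q$ by $C\bar w\|g\|_\infty$. By interpolation, $\|\zeta_{t,n}\|_p\le C\bar w\|g\|_\infty s^n$, where $s<1$ depends only on $p$, $q$ and $\rho$. Again by (1),
$$\eta_t(g)-\pi(g)=-\rho^t\pi(g)+\sum_{n<t}\big\{\zeta_{t,n}-\mathbb E[\zeta_{t,n}\mid\mathcal F_{t-n-1}]\big\}.$$
For fixed $n$, the terms in braces are martingale differences in $t$. Applying Theorem A.1 and summing over $n$ gives
$$\Big\|\max_{T'\le T}\Big|\sum_{t\le T'}\{\eta_t(g)-\pi(g)\}\Big|\Big\|_p\le C\bar w\|g\|_\infty T^{1/p},\tag{8}$$
which proves (ii).

For the last statement, apply (8) to each pixel with an exponent slightly larger than $p$, and use the Borel–Cantelli lemma along $T=2^i$. Theorem 3.1(iii) transfers the conclusion to every initial state. $\square$

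4.3. *Sharpness.* The proof above allows the weights to be multiplied by $k$ at every pass, which may look wasteful. The next result shows that neither the threshold nor the rate can be improved.

THEOREM 4.2. *Let $p>p^\star$. There is a scene satisfying* (A1) *and* (A3), *with finite spaces, fixed neighborhoods and deterministic fresh weights, and a pixel $0$ such that, for $g=\mathbb I_{\Omega_0}$ and every initial state,*

(i) $\mathbb E\,\omega_{0,t}^p\ge c\lambda^t$ *for some $c>0$ and $\lambda>1$, so that $\|\hat I_T(g)-\pi(g)\|_p$ grows exponentially;*

(ii) *the stationary weight $\omega^\star_{0,t}$ has an infinite moment of order $p$;*

(iii) $\limsup_TT^{1-1/p}|\hat I_T(g)-\pi(g)|=\infty$ *almost surely.*

PROOF. Fix $n\ge2$ and $Q\ge1$. Pixel 0 has two points $x$ and $x'$, of masses $1$ and $Q^{n+1}$. The other pixels form layers $1,\ldots,n$. Layer $i$ has $k-1$ pixels, each with a single point of mass $Q^i$. Besides itself,

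- a pixel of layer 1 uses pixel 0, through a shift defined only at $x$;
- a pixel of layer $i\ge2$ uses all of layer $i-1$;
- pixel 0 uses all of layer $n$, through shifts with value $x'$.

The fresh candidates are exact, that is, $X_{v,t}\sim\pi_v/|\pi_v|$ and $w_{v,t}=|\pi_v|$. The multipliers in (5) are at least $a=Q/(Q+k-1)$ on their domains. The space is finite, so $h$ is finite everywhere and every state is in $\mathcal Z$.

Let $E_{t,j}$ be the event that $Y_{0,t}=x$ with age $j$. By (6),
$$\mathbb E[\omega_{0,t};E_{t,j}]=(1-\rho)\rho^j.$$
No other pixel shifts to $x$. On $E_{t,j}$, pixel 0 has therefore held $x$ ever since step (b) of frame $t-j$. During this period, if the weights in layer $i$ are at least $u_i$ before a pass (pixel 0 being layer 0), then after the pass they are at least $(\mathsf Au)_i$, where
$$(\mathsf Au)_0=a\{u_0+(k-1)u_n\},\qquad(\mathsf Au)_1=a(u_1+u_0),$$
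$$(\mathsf Au)_i=a\{u_i+(k-1)u_{i-1}\}\qquad(2\le i\le n).$$
With $s=(k-1)^{n/(n+1)}$, the vector given by $u_0=1$ and $u_i=(k-1)^{i-1}s^{-i}$ for $i\ge1$ is a positive eigenvector of $\mathsf A$, with eigenvalue
$$\mu=a(1+s).$$
All weights are at least $1-\rho$ after step (b) of frame $t-j$, and each later step (b) retains a fraction $\rho$ of them. Hence $\omega_{0,t}\ge c(\rho\mu^L)^j$ on $E_{t,j}$, and
$$\mathbb E[\omega_{0,t}^p;E_{t,j}]\ge c'\big\{\rho^p\mu^{L(p-1)}\big\}^j.\tag{9}$$
Choose $q\in(p^\star,p)$. Since $\mu\to k$ as $n,Q\to\infty$, we can fix $n$ and $Q$ so that $\rho^q\mu^{L(q-1)}>1$. This implies $\rho\mu^L>1$, so the same inequality holds at $p$. Taking $j=t-1$ in (9) and noting that $\hat I_T(g)\ge\omega_{0,T}/T$ gives (i). Letting $j\to\infty$ in the stationary chain gives (ii), at order $q$ as well as at order $p$.

For (iii), fix $q<q'<q''<p$. Since the moment of order $q$ is infinite, $\mathbb P(\omega^\star_{0,0}>y)\ge y^{-q'}$ along some sequence $y\to\infty$. Put $T=\lceil y^{q''}\rceil$ and $m=\lceil\log^2y\rceil$. At each positive multiple $t\le T$ of $m$, let $Z_t^\circ$ be the chain started from the empty state at time $t-m$. These states are independent, and Theorem 3.1(i) gives
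$$\mathbb P\{D(Z_t^\circ,Z_t^\star)>1/2\}\le Cr^m,$$
which is smaller than any power of $1/y$. Since $(T/m)y^{-q'}\to\infty$, with probability tending to 1 one of the weights $\omega^\circ_{0,t}$ exceeds $y/2$ and the corresponding $\omega^\star_{0,t}$ exceeds $y/4$. As $y/T^{1/p}\to\infty$, it follows that $\sup_tt^{-1/p}\omega^\star_{0,t}=\infty$ almost surely. By Theorem 3.1(iii), the same holds for $\omega_{0,t}$. Finally, $\omega_{0,t}-\pi(g)$ is the increment of $t\{\hat I_t(g)-\pi(g)\}$, which proves (iii). $\square$

## 5. Two schemes with finite variance.

The scene of Theorem 4.2 has two notable features. A sample shifted around a cycle of pixels comes back as a different point, and no two pixels use each other. We now show that excluding the first feature, or making all exchanges mutual and pairwise, is enough to keep the variance finite.

The shifts are *consistent* if the $\Omega_v$'s are subsets $\{p_v>0\}$ of one space, $\pi_v=p_v\nu$ for a common measure $\nu$, and $S_{vu}$ is the identity on $B_{vu}=\Omega_u\cap\Omega_v$. This is the direct lighting setting of [2], and (5) becomes
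$$a_{vu}(y)=\mathbb I_{u\in N_v}\,p_v(y)\Big/\sum_{j\in N_v}p_j(y).\tag{10}$$

The passes are *reciprocal* if each of them splits the pixels into singletons and pairs $N_u=N_v=\{u,v\}$, with $S_{uv}=S_{vu}^{-1}$. We then choose the densities so that $r_{uv}(y)=1/r_{vu}(S_{vu}y)\in(0,\infty)$ on $B_{vu}$ and $r_{uv}=0$ elsewhere. Reciprocal neighbor selection was introduced in [10] to reduce the cost of a pass.

THEOREM 5.1. *Assume* (A1) *and* (A3), *with either consistent shifts or reciprocal passes. For every cap $M$ and every bounded $g$,*

(i) *$\sup_{v,t}\mathbb E\,\omega_{v,t}^2<\infty$, from the empty state and in the stationary regime;*

(ii) *$|\operatorname{Cov}(\eta_0^\star(g),\eta_n^\star(g))|\le C(1+n)^\beta\rho^n$, where $\beta=|V|$ for consistent shifts and $\beta=0$ for reciprocal passes;*

(iii) *there is a $\sigma_g^2<\infty$ such that, from every initial state in $\mathcal Z$,*
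$$\sqrt T\{\hat I_T(g)-\pi(g)\}\rightsquigarrow\mathcal N(0,\sigma_g^2).$$

In these two cases, covariances thus decay at the rate $M/(M+1)$ suggested by the heuristic of Section 1.2, up to a polynomial factor.

PROOF. We first establish (i) together with the bound
$$\|K^n1\|_\infty\le C(1+n)^\beta.\tag{11}$$
For consistent shifts, this is done in Appendix B. In a reciprocal pass, for $y\in B_{vu}$ and $r=r_{vu}(S_{vu}y)$,
$$a_{vu}(y)+a_{uu}(y)=\frac1{1+r}+\frac1{1+1/r}=1,$$
while $a_{uu}=1$ outside $B_{vu}$. Thus, $K1=1$ and each pass conserves the total weight exactly. It follows that $\eta_t(1)\le\rho\eta_{t-1}(1)+(1-\rho)|V|\bar w$, which gives (i).

By (1), the covariance in (ii) equals $\rho^n\operatorname{Cov}(\eta_0^\star(g),\eta_0^\star(K^ng))$. Hence (ii) follows from (i) and (11).

For (iii), the function $\hat g=\sum_{n\ge0}\rho^nK^ng$ is bounded by (11). It satisfies $\hat g-\rho K\hat g=g$ and $(1-\rho)\pi(\hat g)=\pi(g)$. By (1),
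$$U_t:=\eta_t^\star(\hat g)-\mathbb E[\eta_t^\star(\hat g)\mid\mathcal F_{t-1}]=\eta_t^\star(\hat g)-\eta_{t-1}^\star(\hat g)+\eta_{t-1}^\star(g)-\pi(g).$$
The $U_t$'s are stationary, ergodic and square integrable martingale differences. Summing this identity and applying Theorem A.2 proves (iii) for the stationary chain, with $\sigma_g^2=\mathbb EU_1^2$. Theorem 3.1(iii) extends the result to every initial state. $\square$

## 6. Illustrations.

EXAMPLE 1. Take $k=2$, $L=1$ and $n=Q=2$ in the proof of Theorem 4.2. There are three pixels on a directed cycle and four points, of masses 1, 2, 4 and 8. Without reuse, the estimator of $|\pi_0|=9$ has zero variance. With reuse, $\mu=4/3$, and for $M=20$, (9) gives
$$\mathbb E\,\omega_{0,t}^2\ge c\,(1600/1323)^t\ge c\,(1.2)^t.$$
The frame average converges to 9 almost surely, while its mean squared error diverges exponentially.

EXAMPLE 2. When $p^\star\le2$, Theorems 4.1 and 4.2 show that the worst-case exponent of almost sure convergence is exactly
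$$1-\frac1{p^\star}=\frac{\log(1+1/M)}{L\log k}.$$
For $M=20$ and one pass with three neighbors ($k=4$), this gives $p^\star\approx1.036$ and an exponent of about $0.035$, instead of the usual $1/2$. With one pass and one neighbor, the variance is bounded in all scenes if $M\le2$, and not if $M\ge3$. With $k\ge5$, no cap $M\ge1$ suffices.

## 7. Conclusion and perspectives.

Capping the history always makes ReSTIR consistent, but it does not in general make the variance finite. For Rao–Blackwellized weights, the competition between discounting and duplication is decided by $\rho^pk^{L(p-1)}$. Consistent shifts and reciprocal pairing remove the instability for every cap.

Several questions remain. We have not treated the equality $p=p^\star$. The constants in Theorems 3.1 and 5.1, unlike those in Theorem 4.1, depend on the scene and on the number of pixels. The counterexamples are admissible in the abstract framework of [9], but we do not claim that they arise from a particular physical scene. Finally, moving scenes and choices of neighbors that depend on the stored samples fall outside our assumptions.

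## APPENDIX A: AUXILIARY RESULTS

LEMMA A.1. *Let $G_t\ge0$ and $\kappa_t\in[0,1]$ be adapted, with $G_0$ deterministic. Let $\gamma,c\in(0,1)$, $b'>0$ and $G_*=2b'/(1-\gamma)$. Assume that $\mathbb E[G_t\mid\mathcal F_{t-1}]\le\gamma G_{t-1}+b'$, and that $\mathbb E[\kappa_t\mid\mathcal F_{t-1}]\le1-c$ on $\{G_{t-1}\le G_*\}$. Then*
$$\mathbb E[\kappa_1\cdots\kappa_n]\le C(1+G_0)\lambda^n,$$
*where $C$ and $\lambda<1$ depend only on $\gamma$, $b'$ and $c$.*

PROOF. Let $\alpha=c/(2b')$. The conditional mean of $\kappa_t(1+\alpha G_t)$ is at most $1-c/2+\alpha\gamma G_{t-1}$ if $G_{t-1}\le G_*$, and at most $1+\alpha(1+\gamma)G_{t-1}/2$ otherwise. Both are at most $\lambda(1+\alpha G_{t-1})$, with
$$\lambda=\max\Big\{1-\frac c2,\ \gamma,\ \frac{1+\alpha(1+\gamma)G_*/2}{1+\alpha G_*}\Big\}<1.$$
The result follows by iteration. $\square$

We also use two classical theorems. The first combines [15] with Doob's inequality, and the second is in [1].

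THEOREM A.1. *If $(U_t)$ are martingale differences and $1<p\le2$, then*
$$\Big\|\max_{T'\le T}\Big|\sum_{t\le T'}U_t\Big|\Big\|_p\le\frac p{p-1}\Big(2\sum_{t\le T}\|U_t\|_p^p\Big)^{1/p}.$$

THEOREM A.2. *If $(U_t)$ are stationary, ergodic and square integrable martingale differences, then $T^{-1/2}\sum_{t\le T}U_t\rightsquigarrow\mathcal N(0,\mathbb EU_1^2)$.*

## APPENDIX B: THE VARIANCE UNDER CONSISTENT SHIFTS

We first bound products of multipliers. Fix a point $y$, write $p_u=p_u(y)$, and let $a^{(n)}$ be the product of the matrices (10) for any $n$ successive passes. We claim that
$$\sum_ua^{(n)}_{vu}\le A_n:=(1+kn)^{|V|}.\tag{12}$$
Only pixels with $p_u>0$ matter. On these, $a_{vu}=(p_v/p_u)P_{vu}$, where $P_{vu}=\mathbb I_{u\in N_v}\,p_u/\sum_{j\in N_v}p_j$ is a stochastic matrix with $P_{vu}\le p_u/p_v$. Run the corresponding chain from $v$, through the passes in reverse order, and let $l_i$ be the minimum of $p$ over its positions up to step $i$. The left-hand side of (12) is the mean of $p_v$ divided by the final value of $p$, so it is at most $\mathbb E[l_0/l_n]$.

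Given the past, with current position $v'$, the mean of $(l_{i-1}/l_i)\mathbb I_{l_i<l_{i-1}}$ is at most
$$\sum_{u\in N_{v'}}\frac{p_u}{p_{v'}}\frac{l_{i-1}}{p_u}\le k,$$
the sum being over pixels with $p_u>0$. The minimum decreases fewer than $|V|$ times. Summing over the possible sets of times at which it does, we obtain $\mathbb E[l_0/l_n]\le\sum_{j<|V|}\binom njk^j\le A_n$. This proves (12). It also gives $K^n1\le|V|A_{Ln}$, which is (11).

Now start from the empty state, and let $\mathcal D$ be the $\sigma$-algebra of all fresh candidates and all $\xi$'s. Label each sample by the candidate $\alpha$ from which it descends. Since the shifts are consistent, a sample with label $\alpha$ is always located at $X_\alpha$, so all the multipliers applied to it are $\mathcal D$-measurable.

For a merge $e$, let $m_e^\alpha$ be the total input weight with label $\alpha$. Let $\omega_e^\alpha$ be the output weight if label $\alpha$ is selected, and 0 otherwise. Call step (b), or one pass, a *stage*. Given $\mathcal D$ and the previous stages, the merges of a stage are independent, and $\omega_e^\alpha$ has mean $m_e^\alpha$ and variance $m_e^\alpha\sum_{\alpha'\ne\alpha}m_e^{\alpha'}$.

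Denote conditional means given $\mathcal D$ by a bar. For merges $e,e'$ of the same stage and labels $\alpha\ne\alpha'$, we have
$$\mathbb E[m_e^\alpha m_{e'}^{\alpha'}\mid\mathcal D]\le\bar m_e^\alpha\,\bar m_{e'}^{\alpha'}.\tag{13}$$
This follows by induction on the stage. If (13) holds for the inputs, it holds for the outputs, by conditional independence when $e\ne e'$ and because the product vanishes when $e=e'$. The next inputs with a given label are either $\mathcal D$-measurable or nonnegative $\mathcal D$-measurable combinations of the outputs with that label.

Fix $v$ and $t$, and let $\omega^\alpha$ be the part of $\omega_{v,t}$ with label $\alpha$. Let $c_e^\alpha$ be the coefficient with which the output of merge $e$ propagates to $\omega^\alpha$ in conditional mean. Then
$$\omega^\alpha-\bar\omega^\alpha=\sum_ec_e^\alpha(\omega_e^\alpha-m_e^\alpha),$$
and the terms are orthogonal given $\mathcal D$. By (13),
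$$\mathbb E[(\omega^\alpha)^2\mid\mathcal D]\le(\bar\omega^\alpha)^2+\sum_e(c_e^\alpha)^2\,\bar m_e^\alpha\sum_{\alpha'\ne\alpha}\bar m_e^{\alpha'}.\tag{14}$$

Put $\Gamma_n=\rho^nA_{L(n+1)}$ and $\Gamma=\sum_n\Gamma_n<\infty$. By (12), $c_e^\alpha\le\Gamma_n$ if $e$ belongs to frame $t-n$, and $\bar\omega^\alpha\le\Gamma\bar w$. The variables $c_e^\alpha$ and $\bar m_e^\alpha$ depend only on $\Xi$ and on the candidate $\alpha$. Given $\Xi$, the inner sum in (14) is therefore independent of them, and its mean is at most $\max_u|\pi_u|\le\bar w$. Moreover, for each stage,
$$\sum_{e\text{ in the stage}}c_e^\alpha\bar m_e^\alpha\le\bar\omega^\alpha,\qquad\sum_\alpha\mathbb E\,\bar\omega^\alpha\le|\pi_v|.$$
There are $L+1$ stages per frame, and $\omega_{v,t}^2=\sum_\alpha(\omega^\alpha)^2$. Summing (14) over $\alpha$ thus gives
$$\mathbb E\,\omega_{v,t}^2\le(L+2)\,\Gamma\,\bar w\,|\pi_v|.$$
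Fatou's lemma extends this bound to the stationary chain. $\square$
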